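# Wavelength Scaling and the Square/Stripe Transition in a Solvable Model of Vertically Oscillated Granular Layers

Claude

*Autonomous unpublished manuscript*

## Abstract

A collision-to-collision map is used to calculate the wave patterns that form at onset in a granular layer of depth $H$ oscillated at frequency $f$. The map combines the pressure impulse in a layer of finite depth with ballistic flight and random grain displacements. The onset condition eliminates the size of the displacements, so the wavelength $\lambda/H$ and the pattern are functions of $f^*=f\sqrt{H/g}$. The dispersion relation is found in closed form, and its local exponent lies strictly between $-1$ and $-2$. With no adjusted constant it is within about 5% of the empirical curve of Umbanhowar and Swinney for $0.17\le f^*\le0.44$. The cubic amplitude equations are also found in closed form. They give squares at low $f^*$ and stripes at high $f^*$: flight does not couple perpendicular waves, while the collision couples them strongly in deep layers. The transition is at $f^*_{ss}=0.41$, compared with the measured 0.33. Adjusting one dimensionless constant gives 0.34, with the wavelength within 4% for $0.16\le f^*\le0.43$.

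## 1. Introduction

A layer of grains on a vertically oscillated plate develops subharmonic standing waves when the peak plate acceleration $\Gamma g$ exceeds about $2.5g$ [1]. Umbanhowar and Swinney [2] showed that, while the grains are mobile, the waves obey two laws that do not involve the grain diameter $D$:

$$\lambda/H=1.0+1.1\,f^{*\,-1.32},\qquad f^*_{ss}\approx0.33. \tag{1}$$

The pattern consists of squares below $f^*_{ss}$ and stripes above it. Both laws are empirical. This paper derives counterparts of both from one mechanical model.

Particle simulations reproduce the patterns [3], and a recent continuum simulation produces squares [4]. Bizon *et al.* [3] estimated $f^*_{ss}\approx0.35$ by equating the fall distance to $H$, but this criterion does not show why either pattern is stable. Phenomenological amplitude equations and maps yield both patterns through the choice of their coefficients [5].

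Closer to the mechanics, Shinbrot [6] and Cerda, Melo and Rica [7] attributed the waves to a competition between focusing in flight and random spreading. The latter model gives only squares. Park and Moon [8] obtained a transition numerically by adding a collisional pressure with a free coefficient, and noted that their threshold is not fixed by the depth alone. Eggers and Riecke [9] solved the linear problem for a one-dimensional shallow layer driven by impacts and fitted its transport coefficients. Bizon, Shattuck and Swift [10] computed realistic wavelengths from the linear stability of a viscous layer.

We take the alternation of flight and spreading from Refs. [6,7], and the impulsive drive from Ref. [9] (see Ref. [11] for liquids). The use of the onset condition to eliminate an unknown transport coefficient comes from Refs. [9,10]. The new ingredient is the nonlinear pressure impulse at finite depth, which turns out to produce the square/stripe transition by itself. To our knowledge, this is the first derivation of that transition as an exchange of stability at a definite value of $f^*$.

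We first define the model and locate the onset of waves. We then calculate the square/stripe transition and the wavelength scaling, and end with a remark on grain mobility. The results are consequences of the model, whose assumptions are not derived from grain dynamics. All theoretical numbers are direct evaluations of the displayed formulas.

## 2. Model

Let $z$ be the height above the base of the layer, $\nabla$ the horizontal gradient, and $T=1/f$. The state just after a collision is the thickness $h(\mathbf x)=H+\eta$ and its rate of change $w(\mathbf x)$. Both $\eta$ and $w$ have zero mean.

Given surface values $\phi$, let $\Phi$ be harmonic in $0<z<h$, with $\Phi=\phi$ at $z=h$ and $\partial_z\Phi=0$ at $z=0$. The Dirichlet–Neumann operator is

$$G(\eta)\phi=-\nabla\cdot\int_0^h\nabla\Phi\,dz .$$

Each cycle has three ingredients.

**Flight.** The grains leave with the incompressible flow of least kinetic energy compatible with $w$. By Kelvin's theorem [12], this is the potential flow with $G(\eta)\phi=w$. Each grain keeps its horizontal velocity $\mathbf u=\nabla\Phi$ for a time $t_f=\theta T$. The amount of material above $\mathbf x$, expressed as a thickness, is then

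$$\tilde h(\mathbf x,t)=\int d\boldsymbol\xi\int_0^{h(\boldsymbol\xi)}dz\;\delta\big(\mathbf x-\boldsymbol\xi-t\,\mathbf u(\boldsymbol\xi,z)\big). \tag{2}$$

**Random displacement.** Each grain also receives a Gaussian displacement of variance $\sigma^2$ per horizontal direction per cycle. A fraction $\chi\in(0,1]$ of the variance is acquired in flight, where grains carry their momentum with them. The rest is a relaxation of the surface on landing, which changes $h$ but not its rate of change. At wavenumber $k$, the thickness and its rate are therefore multiplied by

$$S_1=e^{-\zeta},\qquad S_2=e^{-\chi\zeta},\qquad \zeta=\sigma^2k^2/2 .$$

**Collision.** The layer lands as an incompressible body of density $\rho$. In periodic motion, the plate must restore to the base the velocity $gT$ that gravity removes in each cycle. The pressure impulse $\Pi$ is harmonic, vanishes at the surface, and satisfies $-\partial_z\Pi=\rho gT$ at the base [12].

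It follows that $\Pi=\rho gT(\psi-z)$, where $\psi$ is the potential with surface values $h$. The velocity jump is a uniform vertical part plus the potential flow $-gT\psi$. The latter changes the rate of change of the thickness by $-gT\,G(\eta)\eta$.

With primes denoting the next cycle, the map is

$$h'=S_1\tilde h(t_f),\qquad w'=S_2\,\partial_t\tilde h(t_f)-gT\,G(\eta')\eta' . \tag{3}$$

Reference [2] gives $T-t_f=0.25\,t_f$ at the lower onset threshold, so we take $\theta=0.8$. The value of $\theta$ only rescales $f^*$. The simplest model has $\chi=1$ and no adjustable constant. We also consider $\chi=5/6$, chosen to bring the transition close to its measured value.

## 3. Wave Onset

Define $q=kH$ and

$$\alpha=\frac1{1+e^{\zeta}},\qquad \beta=\frac1{1+e^{-\chi\zeta}},\qquad K=\frac1{\alpha\beta},$$

$$p(q)=1+\frac{2q}{\sinh2q},\qquad \mu(\zeta)=2\zeta\,[1-\alpha-\chi(1-\beta)] .$$

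**Onset condition.** *For each $f^*$ there is a unique $\sigma_c$ such that the flat layer is linearly stable for $\sigma>\sigma_c$ and unstable for $\sigma<\sigma_c$. At $\sigma_c$ exactly one wavenumber is neutral. It is subharmonic and satisfies*

$$\mu(\zeta)=p(q),\qquad f^{*2}=\frac{\theta\,q\tanh q}{K(\zeta)} . \tag{4}$$

To show this, linearize Eq. (3) and set $M=gTt_f\,k\tanh kH$. A Fourier mode $(\eta,t_fw)$ is multiplied by

$$L=\begin{pmatrix}S_1&S_1\\-MS_1&S_2-MS_1\end{pmatrix}.$$

The determinant is $S_1S_2<1$. The characteristic polynomial equals $(1-S_1)(1-S_2)+MS_1>0$ at $+1$, and $S_1(K-M)$ at $-1$. The mode is therefore stable exactly when $M<K$, and it loses stability through a simple multiplier $-1$. For $\chi=1$ and $q\to0$, this is the neutral curve of Ref. [9] with equal diffusivities and no drag.

At fixed $\sigma$,

$$\frac{d\ln(M/K)}{d\ln k}=p(q)-\mu(\zeta).$$

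The function $p$ decreases from 2 to 1. The bracket in $\mu$ is positive and increasing for $\zeta>0$, so $\mu$ increases from 0 to $\infty$. Hence $M/K$ has a unique maximum, where $\mu=p$.

Since $\mu=2\zeta K'/K>0$, this maximum decreases strictly with $\sigma$. It diverges as $\sigma\to0$, as is seen by taking $k=1/\sigma$. It vanishes as $\sigma\to\infty$, because $M/K\le2gTt_fH/\sigma^2$. It therefore equals 1 at a single $\sigma_c$, which gives Eq. (4).

The unknown $\sigma$ has dropped out of the relation between $q$ and $f^*$. However $\sigma$ depends on $\Gamma$, $D$ and the material, the onset wavelength scales with $H$. Section 5 shows that $q$ increases monotonically with $f^*$.

## 4. Square/Stripe Transition

### 4.1 Amplitude equations

Consider a periodic square cell whose side is the onset wavelength. Measure lengths in units of $1/k$ and time in units of $t_f$, and let $\zeta,\alpha,\beta,K$ take their onset values. Put $\tau=\tanh q$ and $y=\tau^2$. For a wavenumber $\kappa$ in these units,

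$$S_1=e^{-\zeta\kappa^2},\qquad S_2=e^{-\chi\zeta\kappa^2},\qquad r_\kappa=\frac{\kappa\tanh\kappa q}{\tanh q}.$$

Define

$$X_\kappa=S_1\,\frac{\frac{p\kappa^4}{16}(1+S_2)-\frac\alpha\beta\left(\frac{\kappa^2}2-r_\kappa y\right)}{(1-S_1)(1-S_2)+Kr_\kappa S_1},\qquad Y_\kappa=\frac{1-S_1}{S_1}X_\kappa-\frac{p\kappa^4}{16}, \tag{5}$$

$$C_\kappa=X_\kappa\,(y+r_\kappa y-1)+\alpha^2y\,(1-r_\kappa y), \tag{6}$$

with $X_0=Y_0=0$ and $C_0=\alpha^2y$.

**Pattern selection.** *Near onset, the amplitudes $Z_1,Z_2$ of the two perpendicular waves obey*

$$Z_1'=-Z_1\left[1+\epsilon-\frac{a|Z_1|^2+b|Z_2|^2}{(\beta-\alpha)\,y}+\cdots\right] \tag{7}$$

*and the same equation with the indices exchanged. Here $\epsilon$ has the sign of $\sigma_c-\sigma$, the omitted terms are $O(|\epsilon||Z|^2+|Z|^4)$, and*

$$a=\Big(\beta-\frac12\Big)\frac{(3-y)Y_2+(3-2y)\alpha}{3}+\Big(\frac\beta2-\frac13\Big)(3-2y)+C_2+2C_0, \tag{8}$$

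$$b=4C_{\sqrt2}+2C_0 . \tag{9}$$

*If $a>0$ and $a+b>0$, both patterns bifurcate supercritically. For small $\epsilon>0$, squares are stable and stripes unstable when $b<a$. The reverse holds when $b>a$.*

Stability here is up to translations, and with respect to all small perturbations having the periodicity of the cell.

### 4.2 Derivation

**Reduction.** Regard Eq. (3) as a map of small zero-mean pairs $(\eta,w)$ in the Sobolev space $H^4$. After the change of variable $z\to zq/h$, the potential solves a uniformly elliptic problem on a fixed domain and depends smoothly on $(\eta,w)$. The Gaussian factors make the result of the flight infinitely differentiable in $\mathbf x$. The map is therefore smooth, with a compact derivative.

By Section 3, four multipliers equal $-1$ at onset and the others lie strictly inside the unit circle. The center manifold theorem for maps [13] then gives a locally attracting invariant manifold tangent to the four neutral modes. It inherits the symmetries of the cell and determines the stability of small solutions. Translation and reflection symmetry force the form of Eq. (7), with a real bracket. It remains to calculate $a$ and $b$ at $\epsilon=0$.

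**Expansion.** In the present units $gT$ becomes $K/\tau$. Expanding Eq. (2) through third order in the amplitude gives

$$\eta'=S_1\big(\eta+w+\tfrac12F+\tfrac16E\big),\qquad w'=S_2\big(w+F+\tfrac12E\big)-\frac K\tau\,G(\eta')\eta', \tag{10}$$

where, with summation over horizontal indices,

$$F=\partial_i\partial_j\int_0^hu_iu_j\,dz,\qquad E=-\partial_i\partial_j\partial_l\int_0^hu_iu_ju_l\,dz .$$

We use the standard expansion $G=G_0+G_1+G_2+\cdots$ [14], in which $G_0$ multiplies a Fourier mode by $r_\kappa\tau$ and

$$G_1\phi=-\nabla\cdot(\eta\nabla\phi)-G_0(\eta G_0\phi),$$

$$G_2\phi=\tfrac12\nabla^2(\eta^2G_0\phi)+\tfrac12G_0(\eta^2\nabla^2\phi)+G_0\big(\eta\,G_0(\eta G_0\phi)\big).$$

**First order.** The right and left neutral eigenvectors of $L$ are $(-\alpha,1)$ and $(1,\beta)$. With $U=Z_1e^{ix_1}+Z_2e^{ix_2}+\text{c.c.}$,

$$w^{(1)}=U,\qquad \eta^{(1)}=-\alpha U,\qquad \eta'^{(1)}=\alpha U,\qquad \Phi^{(1)}=U\,\frac{\cosh z}{\sinh q}.$$

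**Second order.** The components of $U^2$ have $\kappa=0$, $\sqrt2$ or $2$. If two unit wavevectors sum to $\boldsymbol\kappa$, each has scalar product $\kappa^2/2$ with $\boldsymbol\kappa$. Also, $\int_0^q\cosh^2z\,dz/\sinh^2q=p/2\tau$. Component by component, therefore,

$$F^{(2)}=\frac{p\kappa^4}{8\tau}\,U^2,\qquad \frac K\tau\,G_1(\eta')\eta'=\frac{\alpha}{\beta\tau}\Big(\frac{\kappa^2}2-r_\kappa y\Big)U^2 .$$

The reversal $U\to-U$ leaves $U^2$ unchanged, so the quadratic part of the center manifold is a fixed point of the forced linear map. Write $\eta^{(2)}=X_\kappa U^2/\tau$ and $w^{(2)}=Y_\kappa U^2/\tau$. Equation (10) gives

$$X_\kappa=S_1\Big(X_\kappa+Y_\kappa+\frac{p\kappa^4}{16}\Big),$$

$$Y_\kappa=S_2\Big(Y_\kappa+\frac{p\kappa^4}8\Big)-Kr_\kappa X_\kappa-\frac\alpha\beta\Big(\frac{\kappa^2}2-r_\kappa y\Big).$$

The solution is Eq. (5). Mass conservation gives $X_0=Y_0=0$.

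The second-order potential follows from $G(\eta)\phi=w$, which reads $w^{(2)}=r_\kappa\tau\,\Phi^{(2)}|_{z=q}-(\alpha\kappa^2/2\tau)U^2$. For $\kappa\ne0$,

$$\Phi^{(2)}=\frac{Y_\kappa+\alpha\kappa^2/2}{r_\kappa y}\;\frac{\cosh\kappa z}{\cosh\kappa q}\;U^2. \tag{11}$$

**Projection.** Let $\langle\cdot\rangle$ denote the coefficient of $e^{ix_1}$, so that $Z_1=\langle\eta+\beta w\rangle/(\beta-\alpha)$. At $\kappa=1$ we have $(1-K\beta)S_1=-1$ and $\beta S_2=1-\beta$. Applying the left eigenvector to Eq. (10) gives

$$(\beta-\alpha)(Z_1'+Z_1)=-\Big(\beta-\frac12\Big)\langle F\rangle-\Big(\frac\beta2-\frac13\Big)\langle E\rangle-\frac1{\alpha\tau}\big\langle(G(\eta')-G_0)\eta'\big\rangle. \tag{12}$$

**Collision terms.** Consider the products of $U$ with a component of $U^2$ of wavenumber $\kappa$ that contribute to $\langle\cdot\rangle$.

- In $G_1(\eta^{(2)})\eta'^{(1)}+G_1(\eta'^{(1)})\eta^{(2)}$, the two divergence terms combine into $-\nabla^2(\eta'^{(1)}\eta^{(2)})$. The total weight is $(\alpha X_\kappa/\tau)(1-y-r_\kappa y)$.
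- In $G_2(\eta'^{(1)})\eta'^{(1)}$, the weight is $\alpha^3\tau(r_\kappa y-1)$.

The last term of Eq. (12) thus gives each such product the weight $C_\kappa/y$. Now $U^2$ contains $Z_1^2$ at $\kappa=2$, $2|Z_1|^2+2|Z_2|^2$ at $\kappa=0$, and $2Z_1Z_2$ and $2Z_1\bar Z_2$ at $\kappa=\sqrt2$. The collision therefore contributes

$$\frac{Z_1}{y}\Big[(C_2+2C_0)|Z_1|^2+(4C_{\sqrt2}+2C_0)|Z_2|^2\Big]. \tag{13}$$

**Flight terms.** Only $u=\partial_1\Phi$ enters the projection:

$$\langle F\rangle=-\Big\langle2\int_0^qu^{(1)}u^{(2)}dz+\eta^{(1)}\big(u^{(1)}\big)^2\big|_{z=q}\Big\rangle,\qquad \langle E\rangle=i\Big\langle\int_0^q\big(u^{(1)}\big)^3dz\Big\rangle .$$

The field $u^{(1)}$ does not contain $Z_2$. The factor $u^{(2)}$ must have wavevector $(2,0)$ or zero, and it vanishes at zero. The $Z_2$ part of $\eta^{(1)}$ depends on $x_2$ and cannot contribute. Hence the flight adds nothing to $b$.

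For the remaining terms we need $r_2=4/(1+y)$ and

$$\int_0^q\frac{\cosh z\cosh2z}{\sinh q\cosh2q}\,dz=\frac{r_2-1}3,\qquad \int_0^q\frac{\cosh^3z}{\sinh^3q}\,dz=\frac{3-2y}{3y}.$$

In units of $Z_1|Z_1|^2$, we have $\langle U(\partial_1U)^2\rangle=1$ and $\langle(\partial_1U)^3\rangle=3i$. In the same units, Eq. (11) then gives

$$\langle F\rangle=-\frac{4(r_2-1)(Y_2+2\alpha)}{3r_2y}+\frac\alpha y=-\frac{(3-y)Y_2+(3-2y)\alpha}{3y},\qquad \langle E\rangle=-\frac{3-2y}{y}.$$

Inserting these and Eq. (13) into Eq. (12) yields Eqs. (8) and (9).

**Stability.** Since $\beta>\frac12>\alpha$, the factor $(\beta-\alpha)y$ is positive. The two patterns follow from Eq. (7).

- Stripes have $Z_2=0$ and $|Z_1|^2\simeq(\beta-\alpha)y\,\epsilon/a$. Their amplitude multipliers are $1-2\epsilon$ and $1+\epsilon(1-b/a)$.
- Squares have $|Z_1|^2=|Z_2|^2\simeq(\beta-\alpha)y\,\epsilon/(a+b)$. Their amplitude multipliers are $1-2\epsilon$ and $1-2\epsilon(a-b)/(a+b)$.

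The multipliers are correct to first order in $\epsilon$, and the phases are translations. This proves the selection rule.

### 4.3 Location of the transition

The coefficients extend continuously to $q=0$, where $y=0$ and $r_\kappa=\kappa^2$, and to $q=\infty$, where $y=1$ and $r_\kappa=\kappa$. Table 1 lists their values.

**Table 1.** Cubic coefficients at onset, from Eqs. (4)–(9).

| $q$ | $\zeta$ ($\chi=1$) | $a$ | $b$ | $\zeta$ ($\chi=5/6$) | $a$ | $b$ |
|---|---|---|---|---|---|---|
| 0 | 1.5434 | 0.1259 | −0.0367 | 1.5498 | 0.0770 | −0.0368 |
| 0.25 | 1.5249 | 0.1344 | −0.0219 | 1.5305 | 0.0865 | −0.0223 |
| 0.5 | 1.4747 | 0.1465 | 0.0142 | 1.4782 | 0.1022 | 0.0137 |
| 0.75 | 1.4058 | 0.1490 | 0.0561 | 1.4062 | 0.1102 | 0.0563 |
| 1 | 1.3320 | 0.1444 | 0.0936 | 1.3290 | 0.1118 | 0.0955 |
| 1.25 | 1.2635 | 0.1388 | 0.1237 | 1.2571 | 0.1117 | 0.1280 |
| 1.5 | 1.2055 | 0.1351 | 0.1467 | 1.1961 | 0.1123 | 0.1536 |
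| 2 | 1.1247 | 0.1328 | 0.1760 | 1.1112 | 0.1154 | 0.1871 |
| 3 | 1.0604 | 0.1338 | 0.1970 | 1.0435 | 0.1201 | 0.2117 |
| $\infty$ | 1.0436 | 0.1344 | 0.2018 | 1.0258 | 0.1215 | 0.2173 |

For both values of $\chi$, the end rows and continuity establish that squares are selected at all sufficiently low $f^*$ and stripes at all sufficiently high $f^*$. The table shows a single crossing of $a$ and $b$. We have not proved that no further crossing occurs between the tabulated points.

For $\chi=1$, the crossing lies in $1.25<q<1.4$, since $b-a=0.0020$ at $q=1.4$. For $\chi=5/6$, it lies in $1.1<q<1.25$, since $b-a=-0.0024$ at $q=1.1$. Interpolation and Eq. (4) give

$$\begin{aligned}\chi=1:&\quad q_{ss}=1.38,\quad f^*_{ss}=0.41,\\ \chi=5/6:&\quad q_{ss}=1.12,\quad f^*_{ss}=0.34 .\end{aligned} \tag{14}$$

The unadjusted value is 25% above the measurement, and is less close than the heuristic estimate of Ref. [3]. Unlike that estimate, it comes with a determination of which pattern is stable on each side.

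The derivation also identifies the mechanism. The self-saturation $a$ changes little with depth. The mutual suppression $b$ comes entirely from the collision. In a shallow layer the impulse is nearly hydrostatic and $b$ is small, so a perpendicular wave can grow on top of stripes. In a deeper layer the impulse depends on the surface shape over a whole wavelength. The two waves then suppress each other more than themselves, and only one survives.

The calculation extends to waves meeting at an angle with cosine $c$. The second-order wavenumbers become $\kappa_\pm^2=2\pm2c$, and $u^{(1)}$ acquires a $Z_2$ part proportional to $c$. Equation (12) gives

$$\begin{aligned}b(c)={}&2(C_{\kappa_+}+C_{\kappa_-}+C_0)+2c^2\Big[\Big(\frac\beta2-\frac13\Big)(3-2y)-\Big(\beta-\frac12\Big)\alpha\Big]\\&+\Big(\beta-\frac12\Big)\sum_{\kappa=\kappa_\pm}\frac{\kappa^2(\kappa^2-2)}{\kappa^2-1}\Big(1-\frac1{r_\kappa}\Big)\Big(Y_\kappa+\frac{\alpha\kappa^2}2\Big),\end{aligned}$$

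with the limit taken at $\kappa=1$. At $\chi=5/6$ and $q=1.1$, where $a=0.112$, this gives $b=0.109$, $0.124$ and $0.146$ at $90^\circ$, $60^\circ$ and $45^\circ$. Of these three waves, the perpendicular one destabilizes stripes first.

## 5. Wavelength Scaling

Equation (4), with $\lambda/H=2\pi/q$, is the dispersion relation.

**Local exponent.** *For every $\chi\in(0,1]$ and every $f^*$,*

$$-2<\frac{d\ln\lambda}{d\ln f^*}<-1\qquad(H\text{ fixed}). \tag{15}$$

Differentiating Eq. (4) gives

$$2\,\frac{d\ln f^*}{d\ln q}=p+\frac{\mu}{2\zeta\mu'}\left|\frac{dp}{d\ln q}\right| .$$

The right side exceeds $p>1$. Since $\mu/\zeta$ is increasing, $\mu\le\zeta\mu'$. The right side is therefore less than 2 provided that $|dp/d\ln q|<2(2-p)$. With $s=2q$, this inequality reads

$$s^2\cosh s+s\sinh s<\cosh2s-1 .$$

The coefficients of $s^{2j}/(2j)!$ on the two sides are $4j^2$ and $4^j$. They are equal for $j=1,2$, and the second is larger for $j\ge3$. This proves Eq. (15).

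Both bounds are approached. For $\chi=1$,

$$\lambda/H\to2.14/f^*\quad(f^*\to0),\qquad \lambda/H\to0.97/f^{*2}\quad(f^*\to\infty).$$

In this model, a fitted non-integer exponent therefore reflects the crossover from shallow to deep layers. Table 2 compares the full curve with Eq. (1).

**Table 2.** Dispersion relation for $\theta=0.8$. The ratio is the calculated wavelength divided by the empirical fit at the same $f^*$.

| $q$ | $\lambda/H$ | $f^*$ ($\chi=1$) | Ratio | $f^*$ ($\chi=5/6$) | Ratio |
|---|---|---|---|---|---|
| 0.25 | 25.1 | 0.085 | 0.85 | 0.083 | 0.82 |
| 0.5 | 12.6 | 0.167 | 0.99 | 0.163 | 0.96 |
| 0.75 | 8.38 | 0.245 | 1.04 | 0.239 | 1.01 |
| 1 | 6.28 | 0.317 | 1.05 | 0.310 | 1.02 |
| 1.25 | 5.03 | 0.382 | 1.02 | 0.373 | 1.00 |
| 1.5 | 4.19 | 0.439 | 0.98 | 0.429 | 0.96 |
| 2 | 3.14 | 0.534 | 0.89 | 0.523 | 0.88 |
| 3 | 2.09 | 0.675 | 0.74 | 0.662 | 0.72 |

No wavelength data enter the calculation, and the curve is insensitive to $\chi$. The wavelength is too short at the lowest frequency. It is also too short above $f^*\approx0.45$, where the measured collapse itself deteriorates [2]. The fit was made at $\Gamma=3.0$, somewhat above onset, so agreement at the level of a few percent may be partly fortuitous.

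## 6. Grain Mobility Transition

The model contains no grain size, but it gives a depth-independent condition for sloshing waves. Instability requires $gTt_fk>M>K$, and hence

$$\frac{gTt_f}{\sigma}>\min_\zeta\frac{K}{\sqrt{2\zeta}} .$$

The minimum occurs at $\mu=1$ and equals 3.6 for $\chi=1$. In terms of the peak plate velocity $\mathrm v=\Gamma gT/2\pi$, the condition is $\mathrm v>0.34\,\Gamma\sqrt{g\sigma}$.

If discreteness keeps $\sigma$ above a fixed multiple of $D$, these waves cannot grow at any depth below a velocity proportional to $\sqrt{gD}$. This is the form of the threshold measured in Ref. [2]. The model does not predict its coefficient.

## 7. Conclusion

One map, built from a pressure impulse, ballistic flight and random displacement, yields both a dispersion relation and a square/stripe transition that scale with the layer depth. Table 3 summarizes the comparison with experiment. With $\chi=5/6$, a single adjusted constant replaces the four empirical constants of Eq. (1) over the range $0.16\le f^*\le0.43$.

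**Table 3.** Summary of results.

| Quantity | Experiment [2] | $\chi=1$ | $\chi=5/6$ |
|---|---|---|---|
| Pattern at low / high $f^*$ | squares / stripes | squares / stripes | squares / stripes |
| $f^*_{ss}$ | 0.33 | 0.41 | 0.34 |
| $\lambda/H$ at the transition | 5.75, from Eq. (1) | 4.55 | 5.6 |
| Wavelength error, $0.5\le q\le1.5$ | — | 5% | 4% |

Several features lie outside the model. It does not relate $\sigma$ to $\Gamma$, so it does not predict the critical acceleration. Its bifurcation is supercritical, whereas the measured one is hysteretic, although the data suggest that hysteresis and pattern selection have separate causes [2]. Friction is needed for stable squares in particle simulations [15], but here all dissipation is represented by $\sigma$.

The cubic coefficients are also more sensitive to the assumptions than the wavelength is, and a different treatment of the flight could move or remove the crossing. Stability to long-wavelength modulations has not been examined.

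Particle simulations could test the mechanism directly. The model requires a random displacement $\sigma_c=\lambda\sqrt{2\zeta}/2\pi\approx\lambda/4$ per cycle at onset. It also predicts that the coupling between perpendicular waves arises in the collision and grows with $kH$.
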